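\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Effective approximation of cubic irrationals\\ near the Thue--Siegel threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badziahin gave an effective irrationality exponent below $3$ for the largest root of $3x^3-3tx^2-3ax+at$ when $t>10.34a^2$. We give one as soon as $t\ge 30a^{3/2}(4+\log a)^{1/3}$. For $x^3-bx^2-c$ our condition is $|b|\gg |c|(\log|b|)^{2/3}$. The hypergeometric method needs $|b|\gg|c|^{4/3}$, and the bound of Bombieri, van der Poorten and Vaaler needs $|b|>|c|\exp(7(\log|b|)^{2/3})$. The proof uses an interpolation determinant whose size is cancelled, to leading order, by its small prime factors. It works uniformly over all number fields, and in that generality our condition is optimal up to the logarithmic factor.
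\end{abstract}

{\footnotesize {\em Keywords}: cubic irrationals, effective irrationality exponent, Thue--Siegel principle, interpolation determinants

Math Subject Classification 2020: 11J68, 11J82}

\section{Introduction}

Let $\xi$ be a real cubic irrational, and let $\|\cdot\|$ denote the distance to the nearest integer. Liouville's inequality gives $\|q\xi\|\gg q^{-2}$ with a computable constant. Roth~\cite{roth} lowered the exponent to $1+\varepsilon$, but his proof does not bound the exceptional values of $q$. We look for inequalities $\|q\xi\|>q^{1-\mu}$ with $\mu<3$ that hold beyond a computable point.

Three classical methods produce them. Linear forms in logarithms apply to every $\xi$, but the gain $3-\mu$ is tiny and decays with the regulator of $\QQ(\xi)$; see~\cite{bug}.

The hypergeometric method~\cite{baker,chud,voutier} gives good exponents for special numbers. For the largest root of
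\begin{equation}\label{fam}
3x^3-3tx^2-3ax+at=0,
\end{equation}
Badziahin~\cite[Theorem 1]{bad1} derived from a continued fraction an exponent $\mu$ that is below $3$ for $t>10.34a^2$. The substitution $X=3x^2-a$ takes~\eqref{fam} to
\begin{equation}\label{tri}
X^3-bX^2-c=0
\end{equation}
with $b=3(t^2+a)$ and $c=-4a^3$. For general integers $b,c$, Badziahin~\cite{bad2} improved on Wakabayashi~\cite{wak} and reached the range $|b|>19.71|c|^{4/3}$. For~\eqref{fam} this again means $t\gg a^2$. Other families of cubics are treated in~\cite{az,amz}.

The third method is Bombieri's effective Thue--Siegel principle~\cite{bom}. The closest result to ours is due to Bombieri, van der Poorten and Vaaler~\cite{bpv}. In the form quoted in~\cite{bad2}, it applies to~\eqref{tri} when $|c|$ is a square, $|b|\ge|c|$ and $|b|>e^{1000}$, and gives any exponent above
\begin{equation}\label{bpvb}
\frac{2\log|b|^3}{\log|b^3/c|}+\frac{14}{(\log|b^3/c|)^{1/3}}.
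\end{equation}
This reaches $t>a^{3/2+\varepsilon}$ asymptotically, but the error term is large. The value~\eqref{bpvb} is below $3$ only if $|b|>|c|\exp(7(\log|b|)^{2/3})$. For~\eqref{fam} with $t\le a^2$ it is trivial unless $t>e^{16000}$.

We reduce this loss to a small power of a logarithm. Throughout, $C$ denotes effectively computable absolute constants, and
$$
\mu(\Lambda,\Theta):=\frac{3\Lambda}{\Lambda+\Theta-\frac23\sqrt\Theta-1}.
$$
Note that $\mu(\Lambda,\Theta)<3$ whenever $\Lambda>0$ and $\Theta\ge2$.

\begin{theorem}\label{th1}
Let $a,t$ be positive integers with $t^2\ge9a$, and let $\xi$ be the largest root of~\eqref{fam}. Put
$$
\Lambda=\log\frac{3t(t^2+a)}{a^{3/2}},\qquad \Theta=\log\frac{3t}{8a^{3/2}\Lambda^{1/3}}.
$$
Assume that $\Theta\ge2$, which is the case whenever
\begin{equation}\label{range}
t\ge30\,a^{3/2}(4+\log a)^{1/3}.
\end{equation}
Then
\begin{equation}\label{concl}
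\|q\xi\|>q^{1-\mu(\Lambda,\Theta)}\quad\text{for all integers $q$ with }\log q\ge\exp(C\log^2\Lambda).
\end{equation}
\end{theorem}

The range~\eqref{range} is wider than $t>10.34a^2$ for every $a\ge33$. Table~\ref{tab} shows some exponents.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$a$&$t$&\cite[Theorem 1]{bad1}&Theorem~\ref{th1}\\ \hline
$10^4$&$10^{8}$&2.272&1.976\\
$10^6$&$10^{11}$&2.426&1.986\\
$10^6$&$10^{12}$&2.177&1.903\\
$10^{10}$&$10^{18}$&2.390&1.935\\
$10^{10}$&$10^{20}$&2.104&1.838\\ \hline
\end{tabular}
\caption{Values of $\mu-1$. Liouville's value is $2$.}\label{tab}
\end{table}

{\bf Remark 1.} If $t\asymp a^\tau$ with $\tau>3/2$ and $a\to\infty$, our $\mu-1$ tends to $(10\tau-3)/(8\tau-6)$. This is less than the hypergeometric value $\tau/(\tau-1)$ exactly when $\tau<3$. For larger $\tau$, or for small $a$, the hypergeometric method remains preferable. For fixed $\tau>3/2$ the main term of~\eqref{bpvb} is somewhat smaller than our exponent, so that bound eventually wins. Our gain over~\cite{bpv} lies in the range of parameters.

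The same argument applies to~\eqref{tri}.

\begin{theorem}\label{th2}
Let $b,c$ be non-zero integers with $|b|\ge100|c|$, and let $\xi$ be the root of~\eqref{tri} of largest modulus. Put
$$
\Lambda=\tfrac12\log|b^3/c|,\qquad \Theta=\log\frac{2|b/c|^{1/2}}{5\Lambda^{1/3}}.
$$
If $\Theta\ge2$, in particular if $|b|\ge450|c|(\log|b|)^{2/3}$, then~\eqref{concl} holds.
\end{theorem}

For an arbitrary cubic irrational, one moderately large partial quotient is enough.

\begin{theorem}\label{th3}
Let $\xi$ be a real cubic irrational whose minimal polynomial has height $H$ and discriminant $D$. Suppose that one integer $Q\ge(2H)^C$ satisfies
\begin{equation}\label{onepq}
\|Q\xi\|\le\frac{1}{25\sqrt{|D|}\;Q(\log Q)^{1/3}}.
\end{equation}
Then $\|q\xi\|>q^{-2+1/(12\log Q)}$ for all $q$ with $\log q\ge\exp(C(\log\log Q)^2)$.
\end{theorem}

{\bf Remark 2.} The sum of the right hand side of~\eqref{onepq} over $Q$ diverges. By Khintchine's theorem, almost every real number has infinitely many approximations of this quality. One therefore expects Theorem~\ref{th3} to apply to every cubic irrational, although we cannot prove this.

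All three results follow from Theorem~\ref{th4}, which is stated in Section~\ref{sec2} and proved in Section~\ref{sec3}. We do not reach Roth's exponent or the whole range $t^2\ge9a$, and we do not compute $C$. Section~\ref{sec5} shows that the hypothesis of Theorem~\ref{th4} is optimal apart from its logarithmic term and an additive constant.

The use of polynomials in two variables that vanish at three points comes from~\cite{bpv}, and the associated determinants were studied in~\cite{bhp}. We use them as interpolation determinants, following Laurent~\cite{laurent}. The new point is that a Frobenius congruence makes our determinant divisible by high powers of many primes. Their total contribution matches Hadamard's bound to leading order, because
\begin{equation}\label{cos}
\prod_{g=1,3,5,\dots}\Big(1-\frac1{9g^2}\Big)=\cos\frac\pi6=\frac{\sqrt3}2.
\end{equation}
The search for such a cancellation was suggested by the syzygy gaps of Han and Monsky~\cite{monsky} and by the height formula in~\cite{ab}. Removing small prime factors is familiar from~\cite{chud}. Frobenius congruences in interpolation determinants also appear in the recent work on Landau--Siegel zeros described in~\cite{banks}.

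\section{Twisted heights}\label{sec2}

Let $\Pi$ be the plane $x_1+x_2+x_3=0$, with indices read modulo $3$. Put
$$
u_i=x_i,\qquad v_i=\frac{x_{i+1}-x_{i+2}}{\sqrt3},\qquad\gamma=\frac2{\sqrt3}.
$$
On $\Pi(\CC)$ one has
\begin{equation}\label{uv}
|u_i|^2+|v_i|^2=\tfrac23\big(|x_1|^2+|x_2|^2+|x_3|^2\big),\qquad x_{i+1}=\gamma^{-1}v_i-\tfrac12u_i.
\end{equation}
Thus each pair $(u_i,v_i)$ is a system of orthonormal coordinates for one and the same Hermitian norm, which we call the standard norm. For $\Lambda\ge0$ define
$$
|\vx|_{i,\Lambda}=\big(e^{2\Lambda}|u_i|^2+|v_i|^2\big)^{1/2}.
$$

A {\em marked field} is a number field $K$ with an index $i(\sigma)\in\{1,2,3\}$ attached to each embedding $\sigma:K\to\CC$. Finite extensions inherit the marking by restriction. After such an extension, any non-zero $\vx\in\Pi(K)$ can be scaled to have coprime integral coordinates. For this representative we set
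$$
h_\Lambda(\vx)=\frac1{[K:\QQ]}\sum_\sigma\log|\sigma\vx|_{i(\sigma),\Lambda}.
$$
This number does not depend on the choices made. It is non-negative and non-decreasing in $\Lambda$. If the coordinates are integral but not coprime, the right hand side is an upper bound for $h_\Lambda(\vx)$.

\begin{theorem}\label{th4}
Let $\Lambda\ge10$, $2\le\Theta\le\Lambda/3$ and $\mu=\mu(\Lambda,\Theta)$. Let $K$ be a marked field, and let $\vx,\vy\in\Pi(K)$ have no zero coordinate. If
\begin{equation}\label{hyp}
2h_\Lambda(\vx)\le\Lambda-\tfrac13\log\Lambda-\Theta,
\end{equation}
then $h_L(\vy)>L/\mu+\sqrt L$ for all $L\ge\exp(C\log^2\Lambda)$.
\end{theorem}

We also need the Bombieri norm. Fix Hermitian norms on the two factors of $\Pi\times\Pi$, with orthonormal coordinates $(u,v)$ and $(u',v')$. For $P=\sum p_{lj}u^lv^{n-l}u'^jv'^{m-j}$ put
$$
[P]^2=\sum_{l,j}|p_{lj}|^2\binom nl^{-1}\binom mj^{-1}.
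$$
It is well known that $[P]$ does not depend on the choice of orthonormal coordinates.

\section{Constructing and estimating the determinant}\label{sec3}

In this section we prove Theorem~\ref{th4}. Assume~\eqref{hyp}, and suppose that $h_L(\vy)\le L/\mu+\sqrt L$ for some $L\ge\exp(C\log^2\Lambda)$ with $C$ large. Put
$$
k=\lfloor\Lambda\rfloor,\quad J=4k-1,\quad M=\tfrac32(J+1),\quad \eta=\frac1{3\sqrt\Theta},\quad\beta=\tfrac23\eta,\quad N=J+\beta,
$$
$$
s=\lfloor L/\Lambda\rfloor,\qquad n=\lceil sN\rceil,\qquad m=M-1,\qquad S=M(n-sJ+M).
$$
Then $J\ge39$, $\Lambda/J\le11/39$, $\eta<0.236$ and $\mu\ge9/4$.

Constants implied by $O(\cdot)$ are effective and bounded by a fixed power of $\Lambda$. We write $o(1)$ for $O(\exp(-c_0\sqrt{\log s}))$ with an effective absolute $c_0>0$. Such a term is as small as we wish once $C$ is large. In this notation,
\begin{equation}\label{hy}
S=\eta(J+1)s+O(1),\qquad h_{s\Lambda}(\vy)\le s\Lambda/\mu+O(\sqrt s).
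\end{equation}

\subsection{Non-vanishing}

Enlarge $K$ so that $\vx$ and $\vy$ have coprime integral coordinates, and choose an integral $\vx'\in\Pi(K)$ with $x_1x_2'-x_2x_1'=1$.

Let $V_{n,m}$ be the $\ZZ$-module of forms $P(\mathbf X,\mathbf Y)$ of bidegree $(n,m)$ on $\Pi\times\Pi$. For each $i$ it has the basis $X_i^lX_{i+1}^{n-l}Y_i^jY_{i+1}^{m-j}$. Denote the corresponding coefficients of $P$ by $c_{ilj}(P)$. Let $\tau_l(P)$ be the coefficient of $\zeta^l$ in $P(\vx+\zeta\vx',\vy)$. We use the functionals
\begin{equation}\label{rows}
c_{ilj}\quad(1\le i\le3,\ l+sj<sJ),\qquad\qquad \tau_l\quad(0\le l<S).
\end{equation}
There are $MJs+S=Mn+M^2$ of them, while $V_{n,m}$ has rank $Mn+M$. The next lemma is a variant of Dyson's Wronskian argument; compare~\cite{bom}.

\begin{lemma}\label{lem1}
No non-zero form in $V_{n,m}\otimes K$ is killed by all the functionals~\eqref{rows}.
\end{lemma}

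\begin{proof}
At any point, the members of a $\rho$-dimensional space of binary forms of degree $\nu$ have $\rho$ distinct vanishing orders $o_0<\dots<o_{\rho-1}$. Call $\sum_\kappa(o_\kappa-\kappa)$ the ramification at that point. It equals the order of the Wronskian, so the total ramification is $\rho(\nu+1-\rho)$.

Let $\varepsilon\in\{0,1\}$. Consider a form $P\ne0$ of bidegree $(n,m-\varepsilon)$ with $c_{ilj}(P)=0$ for all $i$ and all $l+sj<sJ$. Write $P=\sum_{\kappa<\rho}f_\kappa(\mathbf X)g_\kappa(\mathbf Y)$ with $\rho$ minimal. Let $\mathcal F$ and $\mathcal G$ be the spans of the $f_\kappa$ and of the $g_\kappa$, and let $o_{i\kappa}$ be the vanishing orders of $\mathcal G$ at $Y_i=0$.

The numbers $\sum_i(o_{i\kappa}-\kappa)$ are non-decreasing in $\kappa$, and their mean is at most $M-\varepsilon-\rho$. Put $\rho'=\min(\rho,J)$ and $z_+=\max(z,0)$. Keeping only the terms with $\kappa<\rho'$, we get
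\begin{align*}
\sum_{i,\kappa}(J-o_{i\kappa})_+&\ge\rho'\big(3J-\tfrac32(\rho'-1)-M+\varepsilon+\rho\big)\\
&=\rho'\big(\tfrac32(J-\rho')+\rho+\varepsilon\big)\ge\rho J+\varepsilon\rho'.
\end{align*}
For fixed $i$, choose the $g_\kappa$ in reduced echelon form with respect to the powers of $Y_i$. Then $f_\kappa$ is the coefficient of $Y_i^{o_{i\kappa}}$ in $P$, so it vanishes at $X_i=0$ to order at least $s(J-o_{i\kappa})_+$. The ramification of $\mathcal F$ there is thus at least $s\sum_\kappa(J-o_{i\kappa})_+-\binom\rho2$. Hence its total ramification outside $X_1X_2X_3=0$ is at most
\begin{equation}\label{ram}
\rho(n-sJ)-\varepsilon s\rho'+\tbinom\rho2.
\end{equation}
Since $\rho'\ge\rho/2$ and $n-sJ\le s/6+1$, this is negative for $\varepsilon=1$. So no such form exists in that case.

Now let $\varepsilon=0$. The form $P(\mathbf X,\vy)$ is not identically zero. Otherwise we could divide $P$ by the linear form in $\mathbf Y$ that vanishes at $\vy$. As $y_1y_2y_3\ne0$, the quotient would satisfy the same conditions with $\varepsilon=1$. Thus $P(\mathbf X,\vy)$ is a non-zero member of $\mathcal F$. By~\eqref{ram}, its order at $\vx$ is at most $M(n-sJ)+\binom M2+M-1<S$.
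\end{proof}

List the functionals~\eqref{rows} as follows: first the $c_{ilj}$ in lexicographic order, then $\tau_0,\tau_1,\dots$. Discard each one that is a linear combination of earlier ones. By Lemma~\ref{lem1}, exactly $M^2-M$ are discarded. The values of the others on a basis of $V_{n,m}$ form a square matrix whose determinant $\Delta$ is a non-zero algebraic integer. We shall estimate
$$
\mathcal N=\frac1{[K:\QQ]}\sum_\sigma\log|\sigma\Delta|
$$
from both sides.

\subsection{The upper bound}

\begin{lemma}\label{lem2}
One has
$$
\frac{\mathcal N}{s^2}\le\frac{J^3}4\log\gamma-\frac\eta4J(J-2)+\frac{\eta J(J+1)}2B+o(1),
$$
where $B=2(1-\eta)h_\Lambda(\vx)+3\Lambda/\mu-(2-\eta)\Lambda+0.58+0.15\eta$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and use the Bombieri norm attached to the standard norm. By Gram--Schmidt, $|\sigma\Delta|$ equals the covolume of $V_{n,m}$ times the product of the norms of the retained functionals, each restricted to the common kernel of all earlier ones.

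Put $\lambda_l=\frac12\log\binom nl+(n-l)\log\gamma$. By~\eqref{uv}, the passage from monomials in $x_i,x_{i+1}$ to monomials in $u_i,v_i$ is triangular. Hence the logarithm of the covolume is $-M\sum_{l\le n}\lambda_l+O(s)$. Also, on the kernel of the earlier functionals, $c_{ilj}$ is $\gamma^{n-l+m-j}$ times the coefficient of $u_i^lv_i^{n-l}u_i'^jv_i'^{m-j}$. So the logarithm of its restricted norm is at most $\lambda_l+O(1)$.

Next consider $\tau_l$, and let $i=i(\sigma)$. Let $[\cdot]_*$ be the Bombieri norm attached to $|\cdot|_{i,\Lambda}$ and $|\cdot|_{i,s\Lambda}$. A form $P$ killed by the functionals preceding $\tau_l$ involves only powers $u_i^{l'}u_i'^{j}$ with $l'+sj\ge sJ$. Therefore $[P]_*\le e^{-sJ\Lambda}[P]$. For $|\cdot|_{i,\Lambda}$, the component of $\sigma\vx'$ orthogonal to $\sigma\vx$ has length $\gamma e^\Lambda/|\sigma\vx|_{i,\Lambda}$. Computing $[P]_*$ in orthonormal bases that begin with multiples of $\sigma\vx$ and $\sigma\vy$, we find
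$$
|\tau_l(P)|\le\binom nl^{1/2}|\sigma\vx|_{i,\Lambda}^{n-2l}\,(\gamma e^\Lambda)^l\,|\sigma\vy|_{i,s\Lambda}^m\,e^{-sJ\Lambda}[P].
$$
By~\eqref{hy}, the average over $\sigma$ of the logarithm of the restricted norm of $\tau_l$ is at most
\begin{equation}\label{taurow}
\tfrac12\log\tbinom nl+(n-2l)h_\Lambda(\vx)+l\log\gamma-(sJ-l)\Lambda+ms\Lambda/\mu+O(\sqrt s).
\end{equation}
Each of these bounds is $O(s)$ in absolute value. We may therefore sum them over all functionals, retained or not, with an error $O(s)$.

Let $\HH(z)=-z\log z-(1-z)\log(1-z)$. Since $\HH$ is concave and $S/2n<1/8$, the mean of $\log\binom nl$ over $l<S$ is at most $n\HH(1/8)\le0.38sJ$. Moreover,
$$
n-S\le(1-\eta)sJ,\qquad 2m=3J+1,\qquad \frac\Lambda J\Big(\frac1\mu+\eta\Big)<0.2,\qquad \frac{J+1}J\log\gamma<0.15.
$$
So the sum of~\eqref{taurow} over $l<S$ is at most $s^2\big(\frac12\eta J(J+1)B+o(1)\big)$.

It remains to estimate $3\sum_{j=0}^J\sum_{l<sj}\lambda_l-M\sum_{l\le n}\lambda_l$. Up to $O(s)$, the terms $(n-l)\log\gamma$ contribute $s^2\log\gamma$ times
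$$
3\sum_{j=0}^J\Big(Nj-\frac{j^2}2\Big)-\frac{MN^2}2=\frac{(J+1)(J^2-J-3\beta^2)}4\le\frac{J^3}4.
$$
For the binomial terms we use $\log\binom nl=n\HH(l/n)+O(\log n)$, the symmetry of $\HH$, and $\int_0^1\HH=\frac12$. On pairing $j$ with $J-j$, their contribution divided by $s^2$ becomes, up to $o(1)$,
$$
\frac{N^2}2\Big(3\sum_{j=0}^J\int_0^{j/N}\HH-\frac M2\Big)=-\frac{3N^2}4\sum_{j=0}^J\int_{j/N}^{(j+\beta)/N}\HH.
$$
By concavity and symmetry, the last sum is at least $\frac\beta N\sum_j\HH(j/N)$. As $\HH$ is unimodal with maximum $\log2$, this is at least $\frac\beta N(\frac N2-\log2)$. The contribution is therefore at most $-\frac\eta4J(J-2)$.
\end{proof}

\subsection{Divisibility by primes}

Let $\Omega$ be the union of the intervals $|z-g|<\frac13$ for $g=1,3,\dots,2k-1$. On the interval around $g$ put $\omega(z)=\frac13-|z-g|$ and
$$
G(z)=\frac{\omega(z)}4\Big(\frac{J^3}{z^2}-J\Big)-\frac1z\Big(\frac{\eta(1-\eta)J^2}2+\frac{3J}8\Big)-\frac z8.
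$$

\begin{lemma}\label{lem3}
Let $p$ be a prime with $z=p/s\in\Omega$, and let $\ord$ be a valuation of $K$ with $\ord p=1$. Then $\ord\Delta\ge sG(z)-O(1)$.
\end{lemma}

\begin{proof}
Let $g$ be the odd integer with $|z-g|<\frac13$, and put $d=(3g-1)/2$. There are forms $Z_1,Z_2,Z_3$ in $\mathbf Y$ of degree $d$, not all zero, with
$$
Y_i^g\mid Z_i,\qquad Z_1+Z_2+Z_3=0,
$$
because this is a system of $d+1$ linear equations in $d+2$ unknowns. Choose their coefficients to be integers with no common factor, and define
$$
\Gamma=X_1^pZ_2-X_2^pZ_1\in V_{p,d}.
$$
Then $\Gamma\not\equiv0\pmod p$. Since $X_1^p+X_2^p+X_3^p\equiv0\pmod p$, we have for every $i$
\begin{equation}\label{frob}
\Gamma\equiv\Gamma_i:=X_i^pZ_{i+1}-X_{i+1}^pZ_i\pmod p.
\end{equation}

We work over the valuation ring $\OO$ of $\ord$. The index of one lattice in another means the valuation of the determinant of a transition matrix. For $0\le r\le J/z$ we have $rp\le n$ and $rd\le m$. By Gauss's lemma, the modules $\Gamma^rV_{n-rp,m-rd}$ form a decreasing chain of direct summands of $V_{n,m}$. Hence the index of $V_{n,m}$ in
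$$
V'=\sum_{0\le r\le J/z}p^{-r}\Gamma^rV_{n-rp,m-rd}
$$
equals $\sum_{r\ge1}(n-rp+1)(M-rd)$.

We now bound the image of $V'$ under~\eqref{rows}. For fixed $i$, set $X_{i+1}=Y_{i+1}=1$, $X=X_i$, $Y=Y_i$, and give $X^lY^j$ the weight $l+sj$. The functionals $c_{ilj}$ record the class of $P$ in $\OO[X,Y]$ modulo the monomials of weight at least $sJ$. Let $U_{i,r}$ be the image in this quotient of
$$
\{\Gamma_i^rf:\ f\in\OO[X,Y],\ \deg_Xf\le n-rp\}.
$$
Every monomial of $\Gamma_i$ has weight at least $s\min(z,g)$. So $U_{i,r}$ is generated by $\nu_r$ elements, where
$$
\nu_r=\#\{(l,j)\in\ZZ_{\ge0}^2:\ l\le n-rp,\ \ l+sj<s(J-r\min(z,g))\}.
$$
Likewise, the $\tau_l$ record a class in $\OO[\zeta]/(\zeta^S)$. Let $U_{0,r}$ be the image there of the polynomials $\Gamma(\vx+\zeta\vx',\vy)^rf(\zeta)$ with $\deg f\le n-rp$. It is generated by $\min(S,n-rp+1)$ elements.

Let $U_r$ be the projection of $\bigoplus_{i=0}^3U_{i,r}$ to the retained coordinates. These modules decrease with $r$, and $U_0$ is the full coordinate lattice. By~\eqref{frob} and the binomial theorem, the image of $V'$ lies in $U'=\sum_rp^{-r}U_r$. Adjoin the modules $p^{-r}U_r$ to $U_0$ one at a time. Each successive quotient is killed by $p$, so it adds to the index at most the number of generators of $U_r$. Comparing the two indices gives
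$$
\ord\Delta\ge\sum_{1\le r\le J/z}\big(\chi_r-\min(S,n-rp+1)\big),\qquad \chi_r=(n-rp+1)(M-rd)-3\nu_r.
$$

Put $w=J-rz$ and $\omega=\omega(z)$. Then $n-rp=s(w+\beta)+O(1)$. In the rest of the proof we omit errors $O(1/s)$.

If $z\le g$, then $M-rd=\frac32(w+1+r\omega)$ and $\nu_r/s\le\sum_{j\ge0}(w-j)_+\le\frac12(w+\frac12)^2$. Therefore
$$
\chi_r/s\ge\tfrac32r\omega w+\eta(w+1)-\tfrac38.
$$
If $z>g$, put $v=r(z-g)$. Then $w+v$ is an integer and $M-rd=\frac32(w+1+2v+r\omega)$. Since $\sum_{j\ge0}(y-j)_+\ge y(y+1)/2$ for $y\ge-1$, with equality at integers,
$$
\frac{\nu_r}s\le\sum_{j\ge0}(w+v-j)_+-\sum_{j\ge0}(v-\beta-j)_+\le\tfrac12(w+\beta)(w+1+2v-\beta).
$$
Therefore
$$
\chi_r/s\ge\tfrac32(w+\beta)(r\omega+\beta)\ge\tfrac32r\omega w+\eta w.
$$
We also have $\min(S,n-rp+1)/s\le\min(\eta J,w)+\eta$ and $\eta<\frac38$. So in both cases
$$
\frac{\ord\Delta}s\ge\sum_{1\le r\le J/z}\Big(\tfrac32\omega r(J-rz)-\varphi(rz)-\tfrac38\Big),
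$$
where $\varphi(y)=\min\big(\eta y,(1-\eta)(J-y)\big)$.

For $R\ge0$ one has $\sum_{1\le r\le R}r(R-r)\ge(R^3-R)/6$, since the left side interpolates the convex right side linearly between integers. Next, $\varphi$ is concave, vanishes at $0$ and $J$, and is at most $J-y$. The trapezoid rule then gives
$$
z\sum_{1\le r\le J/z}\varphi(rz)\le\int_0^J\varphi+\frac{z^2}8=\frac{\eta(1-\eta)J^2}2+\frac{z^2}8,
$$
where $z^2/8$ accounts for the last, incomplete interval. These two estimates, with $R=J/z$, prove the lemma.
\end{proof}

\begin{lemma}\label{lem4}
One has
$$
\frac{\mathcal N}{s^2}\ge\frac{J^3}4\log\gamma-\frac{J(J+1)}{18}-\frac{\eta(1-\eta)J^2}6\log8k+o(1).
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem3} and the prime number theorem with its classical error term give $\mathcal N/s^2\ge\int_\Omega G+o(1)$. The integral of $\omega(z)/z^2$ over the interval around $g$ equals $-\log(1-1/(9g^2))$. For $g>1$ this is at most $1/(9(g^2-1))$. Hence~\eqref{cos} yields
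$$
\int_\Omega\frac{\omega(z)}{z^2}\,dz\ge\log\gamma-\frac1{36k}.
$$
Further, $\int_\Omega\omega=k/9$ and $\int_\Omega z\,dz=2k^2/3$. Since $\big(\frac{3j-1}{3j-2}\big)^3\le\frac j{j-1}$ for $j\ge2$,
$$
\int_\Omega\frac{dz}z=\sum_{j=1}^k\log\frac{3j-1}{3j-2}\le\frac13\log8k.
$$
Finally, for $J=4k-1$ and $k\ge10$,
$$
\frac{J^3}{144k}+\frac{Jk}{36}+\frac{k^2}{12}+\frac J8\log8k\le J(J+1)\Big(\frac1{25}+\frac{\log8k}{32k}\Big)\le\frac{J(J+1)}{18}.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Compare Lemmata~\ref{lem2} and~\ref{lem4}. The terms $\frac14J^3\log\gamma$ cancel. Dividing by $\eta J(J+1)/2$, we get
$$
0\le B+\frac1{9\eta}+\frac{1-\eta}3\log8\Lambda-\frac{37}{80}+o(1).
$$
We have $0.58+0.15\eta+(1-\eta)\log2-\frac{37}{80}<0.82$. By~\eqref{hyp} and the definitions of $\mu$ and $\eta$, it follows that
$$
0\le\frac{3\Lambda}\mu-\Lambda-(1-\eta)\Theta+\frac1{9\eta}+0.82+o(1)=-0.18+o(1).
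$$
This is a contradiction when $C$ is large.
\end{proof}

\section{Application to cubic irrationals}\label{sec4}

Let $F\in\ZZ[x]$ be a cubic with leading coefficient $f$, height $H$ and distinct roots $\xi_1,\xi_2,\xi_3$, where $\xi=\xi_1$ is real and irrational. Mark its splitting field by the rule $\sigma\xi_{i(\sigma)}=\xi$. For integers $p,q$ define $\vy(p,q)\in\Pi$ by
$$
y_i=f\,(p-q\xi_i)(\xi_{i+1}-\xi_{i+2}).
$$
These coordinates are algebraic integers. Up to a common sign, each $\sigma$ permutes them and puts $y_1$ in position $i(\sigma)$. Any integral point $\vy$ with this property satisfies
\begin{equation}\label{one}
h_L(\vy)\le\log|\vy|_{1,L}\qquad(L\ge0).
\end{equation}

\begin{lemma}\label{lem5}
Suppose that $\Lambda$, $\Theta$ and $\vx$ satisfy the hypotheses of Theorem~\ref{th4} for this marking, and that $\log H\le\Lambda$. Then~\eqref{concl} holds.
\end{lemma}

\begin{proof}
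Suppose that $|q\xi-p|\le q^{1-\mu}$ with $q$ as in~\eqref{concl}, and put $L=\mu\log q$. The roots of $F$ are at distance at least $(2H)^{-C}$ from each other, so $\vy(p,q)$ has no zero coordinate. By~\eqref{one},
$$
h_L(\vy(p,q))\le\log q+C\log2H\le L/\mu+\sqrt L.
$$
This contradicts Theorem~\ref{th4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Put $T=t^2+a$ and $w=t/a^{3/2}$. From $t^2\ge9a$ we get $\Lambda>4$. The condition $\Theta\ge2$ says that $w^3\ge(8e^2/3)^3\Lambda$. Since $\Lambda\ge\log3w^3$, it implies $\Lambda\ge10$ and $\Theta\le\Lambda/3$. Also $H\le3t^2\le e^\Lambda$.

The discriminant of~\eqref{fam} is $108a(t^4+3at^2+3a^2)$, so its roots $\xi_i$ are distinct. The polynomial is negative at $t$, so $\xi_1>t$. Put $X_i=3\xi_i^2-a$. Then~\eqref{fam} reads $tX_i=\xi_i(X_i-2a)$, which shows that the $X_i$ are distinct. Squaring gives $X_i^3-3TX_i^2+4a^3=0$. Hence the numbers $x_i=2a^{3/2}/X_i$ are the three roots of
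$$
x^3-3Tx+2a^{3/2}.
$$
They are non-zero algebraic integers with sum zero, and~\eqref{one} applies to $\vx=(x_1,x_2,x_3)$.

Since $X_1>2a$, we have $0<x_1<\sqrt a$, and so
$$
x_1=\frac{2a^{3/2}}{3T-x_1^2}<\frac{2a^{3/2}}{3t^2+2a}\le\frac{2a^{3/2}}{3t\sqrt T}=2\sqrt T\,e^{-\Lambda}.
$$
In particular $x_1<1$. So the algebraic integer $X_1=3T-x_1^2$ is irrational, and hence so is $\xi$. As $v_1^2=4T-x_1^2$, we obtain
$$
2h_\Lambda(\vx)\le\log8T=\Lambda-\tfrac13\log\Lambda-\Theta.
$$
Now Lemma~\ref{lem5} gives~\eqref{concl}.

It remains to check that~\eqref{range} implies $\Theta\ge2$. We have $\Lambda\le\log(4w^3a^3)$, so it suffices that $w^3\ge23000(\log a+\log w+\frac12)$. Put $y=4+\log a$. At $w=30y^{1/3}$ the right hand side is at most $23000(y+\frac13\log y)<27000y$. The inequality persists for larger $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We have $\Lambda\ge\frac32\log|b/c|>6.9$. So $\Theta\ge2$ implies $|b/c|>1200$, $\Lambda\ge10$ and $\Theta\le\Lambda/3$. Also $H=|b|\le e^\Lambda$, and the roots $\xi_i$ are distinct.

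The numbers $x_i=\sqrt c/\xi_i$ are the roots of $x^3+bx-\sqrt c$. By Rouch\'e's theorem exactly one of them lies in the unit disc. It is $x_1$, and $|x_1|\le|c|^{1/2}/(|b|-1)$. Thus $\xi$ is the only root of largest modulus, so it is real. It is irrational because $\xi=b+x_1^2$. Since $v_1^2=-\frac43b-x_1^2$, inequality~\eqref{one} gives
$$
2h_\Lambda(\vx)\le\log\big(1.03|b|+\tfrac43|b|+1\big)\le\log\big(\tfrac52|b|\big)=\Lambda-\tfrac13\log\Lambda-\Theta.
$$
Lemma~\ref{lem5} applies. The sufficient condition for $\Theta\ge2$ follows from $\Lambda\le\frac32\log|b|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $F$ be the minimal polynomial of $\xi$, let $P$ be the integer nearest to $Q\xi$, and take $\vx=\vy(P,Q)$. Note that $|f(\xi_2-\xi_3)F'(\xi)|=\sqrt{|D|}$. For large $C$, the coordinates $x_2$ and $x_3$ equal $-QF'(\xi)$ and $QF'(\xi)$ with a relative error below $10^{-3}$. Hence
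$$
|u_1|\le U:=\frac1{25|F'(\xi)|Q(\log Q)^{1/3}},\qquad |v_1|\le W:=1.16\,Q|F'(\xi)|.
$$
Put $\Lambda=\log(W/U)$. For large $C$ we have $\log Q\le\Lambda\le2.01\log Q$. By~\eqref{one}, $2h_\Lambda(\vx)\le\log2W^2$, and therefore
$$
\Lambda-\tfrac13\log\Lambda-2h_\Lambda(\vx)\ge\log\frac{25}{2.32\cdot2.01^{1/3}}>2.
$$
Apply Lemma~\ref{lem5} with $\Theta=2$, and note that $3-\mu(\Lambda,2)>1/(12\log Q)$.
\end{proof}

\section{Sharpness of the threshold}\label{sec5}

If the hypothesis~\eqref{hyp} with $\Theta=2$ is weakened by $\frac13\log\Lambda+3$, then Theorem~\ref{th4} fails for every $\mu<3$.

\begin{proposition}
Let $\Lambda\ge10$. For arbitrarily large $L$ there exist a marked field $K$ and points $\vx,\vy\in\Pi(K)$ with no zero coordinate such that
$$
2h_\Lambda(\vx)\le\Lambda+1,\qquad h_L(\vy)\le L/3+1.
$$
\end{proposition}

\begin{proof}
For a large integer $r$, let $\theta>r$ be the largest root of the irreducible polynomial $x^3-rx^2-(r+3)x-1$. Its conjugates are $-1-1/\theta$ and $-1/(1+\theta)$. The three conjugates of $\vy=(1,\theta,-1-\theta)$ are its cyclic permutations, multiplied by $1$, $1/\theta$ and $-1/(1+\theta)$. Mark each embedding of $\QQ(\theta)$ by the position of the entry $1$ in the corresponding permutation. For $L=\log\theta$ we have $|\vy|_{1,L}\le2\theta$, and hence
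$$
h_L(\vy)\le\log2\theta-\tfrac13\log\big(\theta(1+\theta)\big)\le L/3+1.
$$

We use the absolute Minkowski theorem of Roy and Thunder~\cite[Theorem 6.3]{rt}. In dimension two, it says that the product of the successive minima of a twisted height over $\overline\QQ$ is at most twice the determinant of the twist. In the coordinates $(x_1,x_2)$, the twist defining $h_\Lambda$ has determinant $\gamma e^\Lambda$. Since $\log2\gamma<1$, some algebraic point $\vx$ satisfies $2h_\Lambda(\vx)\le\Lambda+1$.

Each index marks one third of the embeddings. So a point with a zero coordinate has $h_\Lambda\ge2\Lambda/3$, and $\vx$ is not such a point.
\end{proof}

In the setting of Theorem~\ref{th1}, the inequality $2h_\Lambda(\vx)\le\Lambda+O(1)$ corresponds to $t\gg a^{3/2}$. The power $3/2$ therefore cannot be lowered by sharpening Theorem~\ref{th4} for all number fields at once. We do not know whether the factor $(\log a)^{1/3}$ can be removed.

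\begin{thebibliography}{99}\small
\bibitem{amz} F. Amoroso, D. Masser, U. Zannier, Pencils of norm form equations and a conjecture of Thomas, II, arXiv:2609.09995.
\bibitem{az} F. Amoroso, U. Zannier, Irrationality measures for cubic irrationals whose conjugates lie on a curve, Math. Z. (2021), doi:10.1007/s00209-021-02732-8.
\bibitem{ab} R. Andreasson, R. Berman, Canonical heights, periods and the Hurwitz zeta function, preprint, 2024.
\bibitem{bad1} D. Badziahin, Continued fractions of cubic Laurent series, arXiv:2211.08663.
\bibitem{bad2} D. Badziahin, On effective irrationality exponents of cubic irrationals, arXiv:2301.02391.
\bibitem{baker} A. Baker, Rational approximations to $\sqrt[3]2$ and other algebraic numbers, Quart. J. Math. Oxford (2) 15 (1964), 375--383.
\bibitem{banks} W. D. Banks, On the OpenAI proof that Landau--Siegel zeros do not exist, arXiv:2610.15483.
\bibitem{bom} E. Bombieri, On the Thue--Siegel--Dyson theorem, Acta Math. 148 (1982), 255--296.
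\bibitem{bhp} E. Bombieri, D. C. Hunt, A. J. van der Poorten, Determinants in the study of Thue's method and curves with prescribed singularities, Experiment. Math. 4 (1995), 87--96.
\bibitem{bpv} E. Bombieri, A. J. van der Poorten, J. D. Vaaler, Effective measures of irrationality for cubic extensions of number fields, Ann. Scuola Norm. Sup. Pisa (4) 23 (1996), 211--248.
\bibitem{bug} Y. Bugeaud, Linear Forms in Logarithms and Applications, EMS, 2018.
\bibitem{chud} G. V. Chudnovsky, On the method of Thue--Siegel, Ann. of Math. (2) 117 (1983), 325--382.
\bibitem{laurent} M. Laurent, Linear forms in two logarithms and interpolation determinants, Acta Arith. 66 (1994), 181--199.
\bibitem{monsky} P. Monsky, Mason's theorem and syzygy gaps, J. Algebra 303 (2006), 373--381.
\bibitem{roth} K. F. Roth, Rational approximations to algebraic numbers, Mathematika 2 (1955), 1--20.
\bibitem{rt} D. Roy, J. L. Thunder, An absolute Siegel's lemma, J. reine angew. Math. 476 (1996), 1--26.
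\bibitem{voutier} P. M. Voutier, Thue's Fundamentaltheorem, I: the general case, arXiv:0805.3176.
\bibitem{wak} I. Wakabayashi, Cubic Thue inequalities with negative discriminant, J. Number Theory 97 (2002), 222--251.
\end{thebibliography}

\end{document}
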